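\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newmdenv[backgroundcolor=white!90!gray,linewidth=1pt,skipabove=8pt,skipbelow=8pt]{algobox}
\setlist{itemsep=3pt,topsep=4pt,parsep=0pt}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Greedy}{\textnormal{\textsc{Greedy}}}
\allowdisplaybreaks

\title{\bf How Many Queries Does a Good Matching Need?\\ Tight Information-Distortion Tradeoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
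\maketitle

\begin{abstract}
We study \emph{one-sided matching} with $n$ agents and $n$ items, when an algorithm sees the agents' rankings and may learn a few of their values through \emph{queries}. Its \emph{distortion} is the worst-case ratio of the optimal social welfare to the welfare it obtains. For every $D>1$, we show that the number of queries per agent that deterministic algorithms need for distortion $D$ is
\[
\Theta\!\left(\frac{\log(1+(D-1)n)}{\log D}\right).
\]
In particular, distortion $1+\eps$ takes $\Theta(\log(1+\eps n)/\eps)$ queries for every $\eps\in(0,1]$, and randomization does not help. The best previous guarantee with $O(\log n)$ queries was $2+\eps$. We also settle the case of \emph{unit-sum} valuations: for every fixed $k$, the optimal deterministic distortion with $k$ queries per agent is $\Theta(n^{(k+2)/(k+1)^2})$. This lies strictly between the known bounds $\Omega(n^{1/(k+1)})$ and $O(n^{1/k})$.
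\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{one-sided matching} \citep{HZ79}, each of $n$ agents is to receive one of $n$ items, and a matching is judged by its social welfare, the sum of the agents' values for their items. Rankings are much easier to collect than values, but they say little about welfare. The resulting loss is measured by the \emph{distortion} of \citet{PR06}. For deterministic algorithms that see only rankings it is unbounded, and it is still $\Theta(n^2)$ if the values of each agent sum to one \citep{ABFV22}.

\citet{ABFV22} asked how this changes if the algorithm may also \emph{query} a few values of each agent. Their main algorithm has distortion $2n^{1/(\lambda+1)}$ with $O(\lambda\log n)$ queries per agent, which gives constant distortion with $O(\log^2 n)$ queries. For $k$ queries they proved lower bounds of $\Omega(n^{1/k}/k)$ for unrestricted valuations and $\Omega(n^{1/(k+1)}/k)$ for unit-sum valuations, and in the unit-sum case they obtained $O(n^{2/3}\sqrt{\log n})$ with two queries. The upper bounds were improved to $O(\sqrt n)$ for two queries by \citet{ABFV24} and to $O(kn^{1/k})$ for $k$ queries by \citet{ES25}. Most recently, \citet{AFV26} obtained $2+(n-2)^{1/k}$, as well as $2+\eps$ with $O(\log n)$ queries for constant $\eps>0$.

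Two gaps remain. First, the last algorithm is greedy, and its guarantee never drops below $2$. One can reach $1+\eps$ by running the method of \citet{ABFV22} with finer thresholds, but this costs $O(\eps^{-1}\log(n/\eps)\log n)$ queries. Second, for unit-sum valuations the optimal exponent is, to our knowledge, not known for any $k\ge1$. We therefore consider the following questions.

\begin{quote}
\emph{How many queries per agent does a prescribed distortion require, however close it is to $1$? And how much does the unit-sum normalization help?}
\end{quote}

\subsection{Our Contribution}

We answer both questions. For $n\ge2$ and $D>1$, let
\[
\kappa(n,D)=\frac{\ln(1+(D-1)n)}{\ln D}.
\]
This is the real number $\kappa\in[1,n]$ for which the geometric sum $(D^\kappa-1)/(D-1)$ equals $n$. All hidden constants in this paper are absolute, unless we say otherwise.

\begin{theorem}\label{thm:main}
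For all $n\ge2$ and $D>1$, the least number of queries per agent with which a deterministic algorithm achieves distortion at most $D$ on unrestricted valuations is $\Theta(\kappa(n,D))$.
\end{theorem}

\begin{theorem}\label{thm:unit}
For all $n\ge2$ and $k\ge0$, let $\Delta=n^{(k+2)/(k+1)^2}$. On unit-sum valuations, the best distortion of a deterministic algorithm with $k$ queries per agent is $O(\Delta)$ and $\Omega(\Delta/(k+1))$. In particular, it is $\Theta(\Delta)$ for every fixed $k$.
\end{theorem}

\noindent The parts of these statements are proved as follows (see also Table~\ref{tab:results}).
\begin{itemize}[leftmargin=15pt]
\item In Section~\ref{sec:upper} we achieve distortion $1+\eps$ with $O(\log(1+\eps n)/\eps)$ queries, for every $\eps\in(0,3)$. For $D\ge4$, the upper bound of Theorem~\ref{thm:main} already follows from \citet{AFV26}. Our algorithm is optimal in its queries, but it takes exponential time. A simpler version runs in polynomial time and makes a factor of $O(\log(2+1/\eps))$ more queries, so it is still optimal for constant $\eps$.
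\item In Section~\ref{sec:lower} we prove the matching lower bound. Up to an additive constant, it holds for unit-sum valuations too, and for $D\le2$ it also holds for randomized algorithms.
\item In Section~\ref{sec:unit} we prove Theorem~\ref{thm:unit}. The exponent is $3/4$ for one query, $4/9$ for two and $5/16$ for three. For $k=0$ we recover the ordinal bound $\Theta(n^2)$.
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
 & Previously & This paper\\
\midrule
Distortion with $O(\log n)$ queries & $2+\eps$ & $1+\eps$\\
Queries for distortion $1+\eps$, $\eps\le1$ & $O(\eps^{-1}\log(n/\eps)\log n)$ & $\Theta(\eps^{-1}\log(1+\eps n))$\\
Unit-sum distortion, $1$ query & $\Omega(n^{1/2})$, $O(n)$ & $\Theta(n^{3/4})$\\
Unit-sum distortion, $2$ queries & $\Omega(n^{1/3})$, $O(n^{1/2})$ & $\Theta(n^{4/9})$\\
Unit-sum distortion, $k=O(1)$ queries & $\Omega(n^{1/(k+1)})$, $O(n^{1/k})$ & $\Theta(n^{(k+2)/(k+1)^2})$\\
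\bottomrule
\end{tabular}
\caption{Bounds for deterministic algorithms. In the first row, $\eps>0$ is any constant.}
\label{tab:results}
\end{table}

\subsubsection*{Technical Overview}

Let $K\approx1/\eps$. At this precision, an agent has about $K\log n$ relevant value levels. Finding where a level falls in her ranking takes a binary search, and we can afford only $O(K)$ searches per agent. Two greedy passes reduce the levels that matter to $O(K\log K)$ per agent. The main work is to remove the remaining factor of $\log K$.

Suppose that we knew an optimal dual solution of the matching problem. Then one query per level would suffice to check it. We do not know this solution, so we keep weights on all rounded candidates and spend one query per level at a quantile of these weights. A potential argument shows that afterwards \emph{every} dual solution that is consistent with the answers has been checked at almost all levels, for almost all agents. We then repeatedly compute an optimal dual for the values known so far, and search for the few levels at which it is still unchecked. After about $\log K$ rounds, the known values contain a nearly optimal matching.

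With unit-sum valuations, no value exceeds $1$. A greedy algorithm can therefore skip the usual first query for the top item, and use all $k$ queries on thresholds. This is only useful if some welfare is guaranteed in advance. We show that a group of agents, whose total contribution to the optimum is $O(1)$, can be used to secure welfare $\Omega(n^{-1/(k+1)})$. Our lower bound shows that this combination is best possible. Unlike the instances of \citet{ABFV22}, it uses agents with different rankings.

\subsection{Related Work}

The survey of \citet{AFSV21} covers the distortion literature, and \citet{FFZ14} study randomized ordinal algorithms for one-sided matching. Threshold-based forms of elicitation were considered by \citet{MML21} and \citet{LV24}. Value queries were introduced for voting by \citet{ABFV21}. There, with $m$ alternatives, constant distortion requires $\Omega(\log m)$ queries \citep{CF24}.

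The closest work to ours is that of \citet{AFV26}. Besides the results above, they determine the distortion of randomized matching algorithms up to constant factors, and they obtain distortion $1+\eps$ in voting with $O(\log m)$ queries for constant $\eps$. The latter gives nothing for matching, where $m=n!$. \citet{FK26} prove a bound of the same form as ours, $\Theta(\log(1+\eps n)/\eps)$, for two-sided \emph{stable} matching. Their benchmark is the best stable matching, and their algorithm relies on restricting each agent to her stable partners.

We use several existing ideas. Binary search for thresholds is from \citet{ABFV21,ABFV22}, and searches with additive thresholds and shared queries appear in \citet{FK26}. Our greedy subroutine is that of \citet{AFV26}, with item capacities as in \citet{ABFV24}. The voting mechanism of \citet{AFV26} also guides its queries by weights, which it places on the alternatives. Our weights are placed on dual solutions, and their update is in the spirit of ``apple tasting'' \citep{HLL00,CM24} and of sleeping experts \citep{FSSW97}. Solving a partial instance and then adding violated constraints goes back to \citet{Cla95}; see \citet{Ass23} for a use of this approach in matching.

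\section{Model definition}\label{sec:model}

There is a set $N$ of agents and a set $A$ of items, with $|N|=|A|=n\ge2$. Agent $i$ has a private valuation $v_i:A\to\mathbb{R}_{\ge0}$ and a public strict ranking of $A$, along which $v_i$ is non-increasing. Valuations are \emph{unit-sum} if $\sum_j v_i(j)=1$ for all $i$, and \emph{unrestricted} if no such condition is imposed. The social welfare of a matching $Y$ is $\SW(Y)=\sum_{(i,j)\in Y}v_i(j)$, and $\OPT$ is its maximum. Algorithms return perfect matchings; a partial matching is completed arbitrarily. We write $\log$ for the base-$2$ logarithm.

\begin{definition}
A \emph{query} $(i,j)$ reveals $v_i(j)$. A \emph{$k$-query algorithm} is given the rankings, adaptively makes at most $k$ queries per agent, and returns a matching $Y$. It has \emph{distortion} at most $D$ if $\OPT\le D\cdot\SW(Y)$ on every instance. For a randomized algorithm, the query bound must hold in every run, and $\SW(Y)$ is replaced by its expectation.
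\end{definition}

At any point of an execution, the \emph{known value} $\tv_i(j)$ is the largest answer that $i$ has given about $j$ or about an item she ranks below $j$, and it is $0$ if there is no such answer. Known values never decrease, and $\tv_i(j)\le v_i(j)$.

We use Egerv\'ary's duality theorem \citep{Ege31}: for non-negative weights $\tv_i(j)$, the maximum weight of a matching equals the minimum of $\sum_i u_i+\sum_j p_j$ over all $u,p\ge0$ with $u_i+p_j\ge\tv_i(j)$ for all $i,j$. We call a minimizer an \emph{optimal dual}.

\subsection{Warm-up: Greedy Assignments}

The following subroutine takes a set of items $B$, an integer capacity $b\ge1$ and a finite set $\calT$ of positive thresholds. It may be run on any subset of the agents.

\begin{algobox}
$\Greedy(B,b,\calT)$\smallskip

\noindent Initially all agents are unassigned and have label $0$. An item is \emph{full} once $b$ agents are assigned to it. For each $\tau\in\calT$ in decreasing order, and for each unassigned agent $i$ in turn:
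\begin{itemize}
\item Query $i$ for her favorite item of $B$ that is not full, if there is one.
\item If the answer is at least $\tau$, assign $i$ to this item and set her label to $\tau$.
\end{itemize}
\end{algobox}

\begin{lemma}\label{lem:greedy}
$\Greedy$ makes at most $|\calT|$ queries per agent, and the labels sum to at most $b\cdot\OPT$. If $i$ takes part, $j\in B$, $\tau\in\calT$ and $v_i(j)\ge\tau$, then either $i$ has label at least $\tau$, or $j$ is assigned $b$ agents with labels at least $\tau$.
\end{lemma}

\begin{proof}
The query bound is immediate. The assignment splits into $b$ matchings, and each label is at most the agent's value for her item, which bounds the sum. If the label of $i$ is below $\tau$, then she was considered at threshold $\tau$ and remained unassigned. Hence $j$ was full at that time, when all labels of assigned agents were at least $\tau$.
\end{proof}

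\section{Distortion Guarantees for Unrestricted Valuations}\label{sec:upper}

In this section we present $K$-\textsc{HedgeAndVerify} ($K$-HV), where the integer $K$ controls the precision. We describe its five steps in three stages.

\begin{theorem}\label{thm:hv}
For $2\le K\le n/2$, $K$-HV makes $O(K\log(n/K))$ queries per agent and returns a matching $Y$ with $\SW(Y)\ge(1-15/K)\,\OPT$.
\end{theorem}

Throughout, $L=\log(n/K)\ge1$ and $R=\lceil\log K\rceil$. To \emph{locate} a number $x>0$ for agent $i$ means to find, by binary search, the last item in her ranking with value at least $x$, if there is one. Afterwards, $v_i(j)\ge x$ implies $\tv_i(j)\ge x$. We begin by querying every agent at all positions that are multiples of $\lceil n/K\rceil$. This takes at most $K$ queries, and it makes each later location cost $O(L)$ queries.

\subsection{Narrowing the Range of Values}

\begin{algobox}
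$K$-HV, Steps 1--3
\begin{enumerate}[leftmargin=18pt]
\item Query every agent for her top item, and let $M$ be the largest answer. If $M=0$, return any matching. Run $\Greedy(A,1,\{2^{-t}M:0\le t\le\lceil\log n\rceil\})$. Let $a_i$ be the label of agent $i$, and let $\pi_j$ be the label of the agent assigned to $j$ (or $0$ if there is none). Let $W=\sum_i a_i=\sum_j\pi_j$.

\item Let $B=\{j:\pi_j\le W/K\}$, and query every agent for every item outside $B$.

The \emph{scales} are the numbers $\sigma=2^tW/n$ with integer $t\ge0$ and $\sigma\le2W/K$. The \emph{levels} of scale $\sigma$ are the numbers $\sigma(1+t/K)$ for $t=0,\dots,K-1$. Run $\Greedy(B,K,\calT)$, where $\calT$ is the set of all levels, and let $w_i$ be the label of $i$. Set
\[
c_i=\max\{a_i,\;W/n,\;w_i/K\}.
\]
A scale $\sigma$ is \emph{active} for $i$ if $2c_i<\sigma\le w_i$.

\item For every agent $i$, locate $tc_i/K$ for $t=1,\dots,4K$. For every scale $\sigma$ that is active for $i$, also locate the levels $\sigma(1+t/K)$ in which $t$ is a multiple of $R$.
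\end{enumerate}
\end{algobox}

By Lemma~\ref{lem:greedy}, we have $M\le W\le\OPT$ and $\sum_i w_i\le K\cdot\OPT$. Thus
\begin{equation}\label{eq:credit}
\sum_i c_i\le3\,\OPT.
\end{equation}
Moreover, for all $i$ and $j$,
\begin{equation}\label{eq:cover}
v_i(j)\le2\max\{a_i,\pi_j,W/n\}\le 2\max\{c_i,\pi_j\}.
\end{equation}
This is clear if $v_i(j)<M/n$. Otherwise, some threshold $\tau$ of Step 1 satisfies $\tau\le v_i(j)<2\tau$, and Lemma~\ref{lem:greedy} gives $\max\{a_i,\pi_j\}\ge\tau$.

There are at most $L+2$ scales. Since $w_i\le Kc_i$, at most $R$ of them are active for any one agent. Let $N_\sigma$ be the set of agents for whom $\sigma$ is active, and let $A_\sigma=\{j:\pi_j\ge\sigma/2\}$. Summing geometric series gives
\begin{equation}\label{eq:sizes}
\sum_\sigma\sigma|A_\sigma|\le4\sum_j\pi_j\le4\,\OPT
\qquad\text{and}\qquad
\sum_\sigma\sigma|N_\sigma|\le2\sum_i w_i\le2K\cdot\OPT.
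\end{equation}

Call a pair $(i,j)$ with $j\in B$ \emph{low} if $v_i(j)<4c_i$, and \emph{high} otherwise. For a high pair, \eqref{eq:cover} gives $4W/n\le v_i(j)\le2\pi_j\le2W/K$. So there is a unique scale $\sigma$ with $\sigma\le v_i(j)<2\sigma$, and it satisfies $\sigma>2c_i$ and $j\in A_\sigma$. We call $\sigma$ the scale of the pair. The \emph{level} of the pair is the largest level $\ell\le v_i(j)$, so that $v_i(j)-\ell<\sigma/K$. A high pair is \emph{critical} if $\sigma\le w_i$, that is, if its scale is active for $i$. After Step 3,
\begin{equation}\label{eq:error}
v_i(j)-\tv_i(j)\le
\begin{cases}
c_i/K & \text{if $(i,j)$ is low},\\
R\sigma/K & \text{if $(i,j)$ is critical with scale $\sigma$}.
\end{cases}
\end{equation}
The next lemma shows that the high pairs that are not critical can be ignored, unless they have already been queried.

\begin{lemma}\label{lem:kernel}
There is a partial matching $Z$ with $\SW(Z)\ge(1-2/K)\,\OPT$ in which every pair is low, is critical, or was queried in Step 2.
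\end{lemma}

\begin{proof}
Let $X$ be an optimal matching. Consider a pair $(i,j)\in X$ that is high but not critical, and let $\ell$ be its level. Then $w_i<\ell$. By Lemma~\ref{lem:greedy}, Step 2 assigned to $j$ a group of $K$ agents, each of whom has value at least $\ell\ge(1-1/K)v_i(j)$ for $j$. Let $i_j$ be a member of this group with the smallest value in $X$. The groups of different items are disjoint, so the chosen agents are distinct, and their total value in $X$ is at most $\OPT/K$.

Remove from $X$ all high pairs that are not critical, and all pairs of chosen agents. Then add the pairs $(i_j,j)$. The result is a matching $Z$. Replacing each $(i,j)$ by $(i_j,j)$ loses at most $\OPT/K$ in total, and removing the pairs of the chosen agents loses at most another $\OPT/K$. The added pairs, and all pairs with $j\notin B$, were queried in Step 2.
\end{proof}

\subsection{One Query per Level}

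We now treat each scale $\sigma$ separately. A \emph{task} of scale $\sigma$ is a pair $(i,\ell)$, where $i\in N_\sigma$ and $\ell$ is a level of $\sigma$. Let $\Gamma_\sigma=\{0,\sigma/K,2\sigma/K,\dots,2\sigma\}$, a set of $2K+1$ numbers. A \emph{scenario} $h$ consists of a set $S\subseteq N_\sigma$, a number $u_i\in\Gamma_\sigma$ for each $i\in S$, and a number $p_j\in\Gamma_\sigma$ for each $j\in A_\sigma$. It represents a guess for part of a rounded dual solution. For a task $(i,\ell)$ with $i\in S$, let
\[
t_{i,\ell}(h)=\text{the position, in the ranking of $i$, of her favorite item $j\in A_\sigma$ with } u_i+p_j<\ell,
\]
and let $t_{i,\ell}(h)=\infty$ if there is no such item. This is the position that we would query if we only wanted to check $h$.

\begin{algobox}
$K$-HV, Step 4 (for each scale $\sigma$)\smallskip

\noindent Let $\gamma=1/\sqrt K$. Give every scenario the initial weight $(2K+1)^{-|A_\sigma|}\,(K(2K+1))^{-|S|}$. For each task $(i,\ell)$ of scale $\sigma$ in turn, do the following with the scenarios that have $i\in S$, leaving all other weights unchanged.
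\begin{itemize}
\item Let $\mu$ be the probability distribution on these scenarios that is proportional to their weights. Let $s_{i,\ell}$ be the least $s\in\{1,\dots,n,\infty\}$ with $\mu(t_{i,\ell}\le s)\ge\gamma$.
\item If $s_{i,\ell}<\infty$, query $i$ at position $s_{i,\ell}$. The task is \emph{positive} if this query is made and the answer is at least $\ell$. Otherwise it is \emph{negative}.
\item If the task is positive, set the weight to $0$ when $t_{i,\ell}(h)\le s_{i,\ell}$, and multiply it by $1+\gamma$ otherwise.
\item If the task is negative, multiply the weight by $(1+\gamma)/(1+\gamma^2)$ when $t_{i,\ell}(h)<s_{i,\ell}$, and by $1/(1+\gamma^2)$ otherwise.
\end{itemize}
\end{algobox}

The distribution $\mu$ is always defined, because scenarios in which all numbers equal $2\sigma$ keep a positive weight.

Let $u\in\Gamma_\sigma^{N_\sigma}$ and $p\in\Gamma_\sigma^{A_\sigma}$. The position $t_{i,\ell}$ depends only on $u_i$ and $p$, so we may write it as $t_{i,\ell}(u,p)$. A task $(i,\ell)$ is \emph{open} for $(u,p)$ if it is positive or $t_{i,\ell}(u,p)<s_{i,\ell}$. Let $Q=6\sqrt K\ln(2K+1)$.

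\begin{lemma}\label{lem:hedge}
Let $\tv$ be the known values at any time after Step 4. Suppose that $u\in\Gamma_\sigma^{N_\sigma}$ and $p\in\Gamma_\sigma^{A_\sigma}$ satisfy $u_i+p_j\ge\min\{\tv_i(j),2\sigma\}$ for all $i\in N_\sigma$ and $j\in A_\sigma$.
\begin{enumerate}[label=(\alph*)]
\item If $(i,\ell)$ is a task of scale $\sigma$ and $v_i(j)\ge\ell>u_i+p_j$ for some $j\in A_\sigma$, then $(i,\ell)$ is open.
\item For every $S\subseteq N_\sigma$, the agents in $S$ have at most $Q\,(|A_\sigma|+|S|+|N_\sigma|/K)$ open tasks of scale $\sigma$ in total.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $t_{i,\ell}(u,p)$ is at most the position of $j$. If $t_{i,\ell}(u,p)<s_{i,\ell}$, the task is open. Otherwise $s_{i,\ell}$ is also at most the position of $j$. The answer to the query was then at least $v_i(j)\ge\ell$, so the task is positive.

For (b), the total initial weight is $\sum_{S'\subseteq N_\sigma}K^{-|S'|}\le e^{|N_\sigma|/K}$. We claim that the total weight never increases. A positive task multiplies the total weight of the scenarios it affects by at most $(1-\gamma)(1+\gamma)\le1$. For a negative task, the minimality of $s_{i,\ell}$ gives $\mu(t_{i,\ell}<s_{i,\ell})<\gamma$, so the factor is at most $(1+\gamma\cdot\gamma)/(1+\gamma^2)=1$.

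Let $h$ be the scenario given by $S$, $(u_i)_{i\in S}$ and $p$. Its weight is never set to $0$. Otherwise, some positive task $(i,\ell)$ would have $t_{i,\ell}(h)\le s_{i,\ell}$. The item $j$ at position $t_{i,\ell}(h)$ would then satisfy $\min\{\tv_i(j),2\sigma\}\ge\ell>u_i+p_j$, contrary to our assumption.

Exactly $K|S|$ tasks affect $h$. Suppose that $z$ of them are open. Then the weight of $h$ is multiplied in total by at least $(1+\gamma)^z(1+\gamma^2)^{-K|S|}\ge(1+\gamma)^ze^{-|S|}$. Its final weight is at most $e^{|N_\sigma|/K}$, so
\[
z\ln(1+\gamma)\le\frac{|N_\sigma|}{K}+|A_\sigma|\ln(2K+1)+|S|\ln\big(K(2K+1)\big)+|S|
\le3\ln(2K+1)\Big(|A_\sigma|+|S|+\frac{|N_\sigma|}{K}\Big).
\]
The claim follows because $\ln(1+\gamma)\ge\gamma/2$.
\end{proof}

\subsection{Verifying Dual Solutions}

Lemma~\ref{lem:hedge} applies to all feasible duals at once. We can therefore use it repeatedly, without repeating the queries of Step 4.

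\begin{algobox}
$K$-HV, Step 5\smallskip

\noindent Repeat for $R$ rounds:
\begin{itemize}
\item Compute an optimal dual $(u,p)$ for the current known values $\tv$.
\item For each scale $\sigma$, obtain $(u^\sigma,p^\sigma)$ by rounding the entries of $(u,p)$ up to multiples of $\sigma/K$ and then capping them at $2\sigma$. An agent in $N_\sigma$ is \emph{overloaded} at $\sigma$ if more than $(R+1)Q$ of her tasks of scale $\sigma$ are open for $(u^\sigma,p^\sigma)$.
\item For each scale $\sigma$ and each $i\in N_\sigma$ who is not overloaded at $\sigma$, locate $\ell$ for all of her tasks $(i,\ell)$ of scale $\sigma$ that are open for $(u^\sigma,p^\sigma)$.
\end{itemize}
Return a matching $Y$ of maximum weight with respect to the final known values.
\end{algobox}

\begin{proof}[Proof of Theorem~\ref{thm:hv}]
We first count the queries to one agent. Step 1 makes $O(\log n)=O(KL)$ queries. Fewer than $K$ items lie outside $B$, and there are at most $K(L+2)$ levels, so Steps 2 and 4 make $O(KL)$ queries. Step 3 locates at most $4K+R\lceil K/R\rceil\le6K$ numbers. Step 5 has $R$ rounds and the agent has at most $R$ active scales, so it locates at most
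\[
R^2(R+1)Q=O\big(\sqrt K\log^4K\big)=O(K)
\]
numbers. Each location costs $O(L)$ queries, which gives $O(KL)$ in total.

Next we bound the number of overloaded agents. Fix a round, and let $S_\sigma$ be the set of agents overloaded at $\sigma$. The pair $(u^\sigma,p^\sigma)$ satisfies the assumption of Lemma~\ref{lem:hedge}. Part (b) gives
\[
(R+1)Q\,|S_\sigma|\le Q\,(|A_\sigma|+|S_\sigma|+|N_\sigma|/K),
\]
that is, $R|S_\sigma|\le|A_\sigma|+|N_\sigma|/K$. By \eqref{eq:sizes}, $\sum_\sigma\sigma|S_\sigma|\le6\,\OPT/R$. Let $o_{i,\sigma}$ be the number of rounds in which $i$ is overloaded at $\sigma$. Summing over the $R$ rounds yields
\begin{equation}\label{eq:overload}
\sum_\sigma\sum_{i\in N_\sigma}\sigma\,o_{i,\sigma}\le6\,\OPT.
\end{equation}

Now let $Z$ be the matching of Lemma~\ref{lem:kernel}. For $(i,j)\in Z$, let $d_r(i,j)=v_i(j)-u_i-p_j$, where $(u,p)$ is the dual of round $r$. Known values only increase and never exceed the true ones, so $\SW(Y)\ge\sum_iu_i+\sum_jp_j$ in every round. Hence
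\begin{equation}\label{eq:gap}
R\,\big(\SW(Z)-\SW(Y)\big)\le\sum_{(i,j)\in Z}\sum_{r=1}^Rd_r(i,j).
\end{equation}
By dual feasibility, $d_r(i,j)\le v_i(j)-\tv_i(j)$ for the known values at the start of round $r$. Thus the pairs queried in Step 2 contribute at most $0$ to the right-hand side of \eqref{eq:gap}. By \eqref{eq:credit} and \eqref{eq:error}, the other low pairs contribute at most $3R\cdot\OPT/K$.

It remains to consider a critical pair $(i,j)\in Z$, with scale $\sigma$ and level $\ell$. Call round $r$ \emph{bad} if $d_r(i,j)>3\sigma/K$. In a bad round,
\[
u_i^\sigma+p_j^\sigma\le u_i+p_j+\frac{2\sigma}{K}<v_i(j)-\frac{\sigma}{K}<\ell.
\]
Since $j\in A_\sigma$, Lemma~\ref{lem:hedge}(a) shows that the task $(i,\ell)$ is open. Unless $i$ is overloaded at $\sigma$, the level $\ell$ is therefore located for $i$ in this round. From then on $v_i(j)-\tv_i(j)<\sigma/K$, and no later round is bad. So there are at most $1+o_{i,\sigma}$ bad rounds. By \eqref{eq:error}, each of them has $d_r(i,j)\le R\sigma/K$, and thus
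\[
\sum_{r=1}^Rd_r(i,j)\le\frac{3R\sigma}{K}+(1+o_{i,\sigma})\frac{R\sigma}{K}=\frac RK\,(4\sigma+\sigma\,o_{i,\sigma}).
\]
The scales of the critical pairs of $Z$ sum to at most $\SW(Z)\le\OPT$. Together with \eqref{eq:overload}, this shows that the critical pairs contribute at most $10R\cdot\OPT/K$. Now \eqref{eq:gap} gives $\SW(Y)\ge\SW(Z)-13\,\OPT/K$, and Lemma~\ref{lem:kernel} completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
First let $D=1+\eps<4$, and put $K=\lceil15D/\eps\rceil$. Then $15/\eps\le K\le63/\eps$ and $1-15/K\ge1/D$. Note also that $\kappa(n,D)\ge\ln(1+\eps n)/\eps$. If $K\le n/2$, then $K$-HV has distortion at most $D$ and makes $O(K\log(n/K))=O(\kappa(n,D))$ queries. If $K>n/2$, then $\eps n<126$, so $\kappa(n,D)=\Omega(n)$ and we may query all values.

Now let $D\ge4$. For every $k\ge2$, there is a deterministic $k$-query algorithm with distortion at most $2+(n-2)^{1/k}$ \citep[Theorem 3.3]{AFV26}. Take $k=\max\{2,\lceil\ln n/\ln(D-2)\rceil\}$. Since $D-2\ge\sqrt D$, we have $k\le2\kappa(n,D)+2\le4\kappa(n,D)$.
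\end{proof}

Only Step 4 takes exponential time, and it can be avoided at a small cost.

\begin{corollary}
For $\eps\in(0,1]$, distortion $1+\eps$ can be achieved deterministically in polynomial time with $O(\eps^{-1}\log(1+\eps n)\log(2/\eps))$ queries per agent.
\end{corollary}

\begin{proof}
Choose $K$ as above, again querying all values if $K>n/2$. After Step 3, locate all levels of all active scales, and return a maximum-weight matching for the known values. This takes at most $KR$ further locations per agent. Every critical pair now has $v_i(j)-\tv_i(j)\le v_i(j)/K$. By Lemma~\ref{lem:kernel}, \eqref{eq:credit} and \eqref{eq:error}, the welfare is at least $(1-6/K)\,\OPT$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We use instances with one common ranking and blocks of geometrically growing size, as in \citet{ABFV22}. For randomized algorithms we plant a random item for each agent, as in \citet{AFV26}. To cover distortion close to $1$, we let the blocks grow slowly and change the values only slightly.

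\begin{theorem}\label{thm:lower}
Let $D>1$. Every deterministic $k$-query algorithm with distortion at most $D$ satisfies $k\ge\kappa(n,D)/640-2$, even on unit-sum valuations. If $D\le2$, the same holds for randomized algorithms.
\end{theorem}

\begin{proof}
Let $\eps=D-1$, $\rho=1+8\eps$ and $n_t=\lceil\rho^{t-1}\rceil$. Let $s\ge1$ be the largest integer with $m:=\sum_{t=1}^sn_t\le n/2$. By maximality,
\[
\frac n2<\sum_{t=1}^{s+1}n_t\le\frac{2(\rho^{s+1}-1)}{\rho-1},
\]
so $\rho^{s+1}>1+\eps n$. Since $\rho\le D^8$, we get $s>\kappa(n,D)/8-1$. It therefore suffices to show that $k+1\ge s/80$.

All agents have the same ranking. It starts with blocks $A_1,\dots,A_s$, where $|A_t|=n_t$, and ends with the remaining items. The \emph{base value} of an item is $\rho^{-(t-1)}$ in $A_t$, and $0$ outside the blocks. The base values sum to some $\beta\le2s$. An agent of \emph{type} $t$ has the base values, plus a \emph{bonus} of $8\eps/n_t$ for each item of $A_t$. Her values for $A_t$ are at most $\rho\cdot\rho^{-(t-1)}$, so they respect the ranking. All types have total value $\beta+8\eps$, so dividing by this number makes them unit-sum. The welfare of a perfect matching is $\beta$ plus the bonuses it collects.

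\medskip
\noindent\underline{Deterministic algorithms.}\ \ Suppose that $k+1\le s/4$. Answer every query with the base value. Say that a block is \emph{touched} by $i$ if she was queried for one of its items or receives one of them. Each agent touches at most $s/4$ blocks. Hence at least $s/2$ blocks are touched by at most $n/2$ agents each. Since $m\le n/2$, we can match all items of these blocks, one at a time, to distinct agents who do not touch the respective block. Give each of these agents the type of the block to which we matched her. Give every other agent the type of any block that she does not touch.

This profile agrees with all the answers. The algorithm obtains welfare $\beta$, while $\OPT\ge\beta+8\eps\cdot s/2\ge(1+2\eps)\beta$. This is a contradiction, so $k+1>s/4$.

\medskip
\noindent\underline{Randomized algorithms, $\eps\le1$.}\ \ Here $\rho\le9$, so $n_{s+1}\le9n_s$ and $n<20m$. Let each agent independently pick one of the $m$ block items uniformly at random, and take the type of its block. Each block item is picked by someone with probability at least $1-e^{-2}>3/4$. Giving every picked item to an agent who picked it shows that $\mathbb E[\OPT]\ge\beta+6\eps s$.

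Fix an agent $i$, the types of the others, and the random choices of the algorithm. Consider the run in which $i$ answers with base values, and let $F$ be the set of the at most $k+1$ blocks that she touches in it. If the block of her type is not in $F$, the real run is identical and she collects no bonus. Her expected bonus is thus at most $\sum_{A_t\in F}(n_t/m)(8\eps/n_t)\le8\eps(k+1)/m$. So the expected welfare of the algorithm is at most $\beta+160\eps(k+1)$. Distortion at most $1+\eps$ now requires
\[
\beta+6\eps s\le(1+\eps)\big(\beta+160\eps(k+1)\big)\le\beta+2\eps s+320\eps(k+1),
\]
which gives $k+1\ge s/80$.
\end{proof}

On unrestricted valuations, a deterministic algorithm without queries has unbounded distortion: if all rankings are equal, the only positive value may be that of an agent for the top item, which she does not receive. So $k\ge\max\{1,\kappa(n,D)/640-2\}=\Omega(\kappa(n,D))$. This completes the proof of Theorem~\ref{thm:main}.

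\section{Optimal Distortion for Unit-sum Valuations}\label{sec:unit}

In this section we prove Theorem~\ref{thm:unit}. All valuations are unit-sum.

\subsection{The Algorithm}

Let $\rho=n^{1/(k+1)}$ and $\Delta=\rho^{(k+2)/(k+1)}=n^{(k+2)/(k+1)^2}$, so that $\Delta^{k+1}=n\rho$. Let $\theta_t=1/(2\rho^t)$ for $t=1,\dots,k+1$, and note that $\theta_{k+1}=1/(2n)$. The algorithm first uses some agents, the \emph{scouts}, to secure welfare $\Omega(1/\rho)$. It then runs $\Greedy$ on the others.

\begin{algobox}
$k$-\textsc{ScoutThenGreedy} ($k$-STG)\smallskip

\noindent Start with empty item sets $T_1,\dots,T_{k+1}$, and write $\Phi=\sum_t|T_t|\,\theta_t$.\smallskip

\noindent While $\Phi<1/(2\rho)$, make a new agent $i$ a scout and do the following.
\begin{itemize}
\item For $t=1,\dots,k$, query $i$ for her favorite item outside $T_1\cup\dots\cup T_t$. At the first $t$ for which the answer is at least $\theta_t$, add this item to $T_t$ and stop querying $i$.
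\item If there is no such $t$, add her favorite item outside $T_1\cup\dots\cup T_{k+1}$ to $T_{k+1}$.
\end{itemize}
Let $Y_1$ give each item of $\bigcup_tT_t$ to the scout who added it to the lowest-indexed set containing it.\smallskip

\noindent Run $\Greedy(A,1,\{\Delta^{-1},\dots,\Delta^{-k}\})$ on the agents who are not scouts. Let $Y_2$ be the resulting matching and $V$ the sum of the labels.\smallskip

\noindent Return $Y_2$ if $V\ge1/(4\rho)$, and $Y_1$ otherwise.
\end{algobox}

\begin{theorem}\label{thm:stg}
If $n\ge2^{k+1}$, then $k$-STG makes at most $k$ queries per agent and has distortion at most $22\Delta$.
\end{theorem}

\begin{proof}
The query bound is clear, and the assumption says that $\rho\ge2$. Each scout adds one item, so the items required by the algorithm exist. Each scout also increases $\Phi$ by at least $1/(2n)$ and at most $\theta_1=1/(2\rho)$. Hence the loop ends after at most $n$ scouts, with $1/(2\rho)\le\Phi<1/\rho$.

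The \emph{tier} of a scout is the index of the set to which she adds her item. The tier of an item is the least $t$ for which it lies in $T_t$, or $\infty$ if there is none. We put $\theta_\infty=0$. Consider a scout $i$ of tier $t$ and any item $j$. Let $r$ be the minimum of $t$ and the tier of $j$ at the moment when $i$ becomes a scout. If $r\ge2$, then query number $r-1$ to $i$ was made and failed, and $j$ was outside $T_1\cup\dots\cup T_{r-1}$. Therefore
\begin{equation}\label{eq:scout}
v_i(j)<\theta_{r-1}=\rho\,\theta_r\quad\text{if }r\ge2,
\qquad\qquad
v_i(j)\le1=2\rho\,\theta_r\quad\text{if }r=1.
\end{equation}

We first show that $\SW(Y_1)\ge1/(4\rho)$. A scout of tier $t\le k$ has value at least $\theta_t$ for the item she adds, and we claim that this also holds for $t=k+1$. When such a scout arrives, $\Phi<1/(2\rho)=\theta_1$, so $T_1$ is empty. By \eqref{eq:scout}, her total value for the items in $\bigcup_tT_t$ is at most $\rho\Phi<1/2$. Her favorite among the other items thus has value at least $1/(2n)=\theta_{k+1}$, as claimed. An item of final tier $r$ therefore contributes at least $\theta_r$ to $\SW(Y_1)$, and at most $\sum_{t\ge r}\theta_t\le2\theta_r$ to $\Phi$. Hence $\SW(Y_1)\ge\Phi/2\ge1/(4\rho)$. As $\SW(Y_2)\ge V$, the returned matching $Y$ satisfies
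\[
\SW(Y)\ge\max\{V,\;1/(4\rho)\}.
\]

Now let $X$ be an optimal matching, and let $(i,j)\in X$. Suppose that $i$ is a scout of tier $t$, and that $j$ has final tier $t'$. Tiers of items only decrease, so \eqref{eq:scout} gives $v_i(j)\le2\rho(\theta_t+\theta_{t'})$. Summing over the scouts, their total value in $X$ is at most $4\rho\Phi\le4$.

Suppose instead that $i$ is not a scout. Since $v_i(j)\le1$, either $v_i(j)\le\Delta^{-k}$, or some threshold $\tau$ satisfies $\tau\le v_i(j)\le\Delta\tau$. In the second case, Lemma~\ref{lem:greedy} shows that $i$ or the agent assigned to $j$ has label at least $v_i(j)/\Delta$. Each label is used at most twice in this way. So these agents have total value at most $2\Delta V+n\Delta^{-k}=2\Delta V+\Delta/\rho$ in $X$. Altogether,
\[
\OPT\le4+2\Delta V+\Delta/\rho\le(16\rho+6\Delta)\,\SW(Y)\le22\Delta\cdot\SW(Y).\qedhere
\]
\end{proof}

If $n<2^{k+1}$, we use only $k'=\lfloor\log n\rfloor-1$ queries. Since $n<2^{k'+2}$, we have $n^{(k'+2)/(k'+1)^2}\le16$, and the distortion is $O(1)$. This proves the upper bound of Theorem~\ref{thm:unit} for all $n$ and $k$.

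\subsection{A Matching Lower Bound}

The next construction interleaves two kinds of items. Blocks shared by all agents provide room to hide the unit of total value. Single items that vary from agent to agent provide a matching of high welfare.

\begin{theorem}\label{thm:unit-lower}
For every $k\ge0$, every deterministic $k$-query algorithm has distortion $\Omega\big(n^{(k+2)/(k+1)^2}/(k+1)\big)$ on unit-sum valuations.
\end{theorem}

\begin{proof}
In this proof, let $\rho=(n/16)^{1/(k+1)}$ and $\Delta=\rho^{(k+2)/(k+1)}$. As $\Delta\ge n^{(k+2)/(k+1)^2}/256$, it suffices to prove a bound of $\Omega(\Delta/(k+1))$. If $\rho<6k+10$, then $\Delta\le10(6k+10)$ and the bound is trivial. So assume that $\rho\ge6k+10$. We will use that
\begin{equation}\label{eq:interleave}
\rho^t\le\Delta^t\le\rho^{t+1}\qquad\text{for }0\le t\le k+1.
\end{equation}

\noindent\underline{The rankings.}\ \ Take pairwise disjoint sets of items $C_0,\dots,C_{k+1}$ and $P_1,\dots,P_{k+1}$, with $|C_t|=\lceil\rho^t\rceil$ and $|P_t|=\lceil g_t\rceil$, where $g_t=\Delta^t/\rho\in[1,\rho^t]$. Together they contain at most $4\sum_{t=0}^{k+1}\rho^t\le8\rho^{k+1}=n/2$ items. For each $t$, give every agent $i$ a designated item $d_{i,t}\in P_t$, as evenly as possible. Each item of $P_t$ is then designated for at most $2n/g_t$ agents. Agent $i$ has the ranking
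\[
C_0\succ d_{i,1}\succ C_1\succ d_{i,2}\succ C_2\succ\dots\succ d_{i,k+1}\succ C_{k+1}\succ\text{all other items},
\]
with arbitrary orders within the sets. Her \emph{base function} $b_i$ equals $\rho^{-(t+1)}$ on $C_t$, equals $\Delta^{-t}$ on $d_{i,t}$, and is $0$ elsewhere. By \eqref{eq:interleave}, it is non-increasing along her ranking. Its values sum to at most $2(k+2)/\rho+(k+1)/\rho\le1/2$.

Answer each query $(i,j)$ with $b_i(j)$, and let $Y$ be the output of the algorithm. Let $F_i$ consist of the items for which $i$ was queried and her item in $Y$, so $|F_i|\le k+1$. We construct unit-sum valuations that agree with $b_i$ on $F_i$.

\medskip
\noindent\underline{Hiding the total value.}\ \ Let $H_0=C_0$, and let $H_t=\{d_{i,t}\}\cup C_t$ for $1\le t\le k+1$. One of these $k+2$ disjoint sets, say $H_t$, does not meet $F_i$. Let $f_i$ equal $\rho^{-t}$ on $H_t$ and on all items ranked above it, and $0$ elsewhere. Items ranked above $H_t$ have base value at least $\rho^{-t}$, so $f_i\le b_i$ on $F_i$. The values of $f_i$ sum to at least $|C_t|\rho^{-t}\ge1$.

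\medskip
\noindent\underline{Hiding a good matching.}\ \ Let $N'$ be the set of agents whose item in $Y$ lies in none of the sets $C_t$ and $P_t$. Then $|N'|\ge n/2$. For $i\in N'$, at most $k$ of the $k+1$ disjoint sets $C_{t-1}\cup\{d_{i,t}\}$, $1\le t\le k+1$, meet $F_i$. Choose $t=t(i)$ for which this set does not meet $F_i$. Let $e_i$ equal $\Delta^{-(t-1)}/12$ on $d_{i,t}$ and on all items ranked above it, and $0$ elsewhere. Items ranked above $C_{t-1}$ have base value at least $\Delta^{-(t-1)}$, so $e_i\le b_i$ on $F_i$. The number of items on which $e_i$ is positive is $\sum_{r=0}^{t-1}(|C_r|+1)\le6\rho^{t-1}$. By \eqref{eq:interleave}, the values of $e_i$ sum to at most $1/2$. For $i\notin N'$, let $e_i=0$.

\medskip
\noindent\underline{The valuations.}\ \ For $\lambda\in[0,1]$, the pointwise maximum $\max\{b_i,e_i,\lambda f_i\}$ is non-increasing along the ranking of $i$, and it agrees with $b_i$ on $F_i$. The sum of its values is continuous in $\lambda$. This sum is at most $1$ for $\lambda=0$ and at least $1$ for $\lambda=1$. Let $v_i$ be this function for a value of $\lambda$ that makes the sum equal to $1$.

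On the resulting unit-sum profile, the algorithm receives exactly the answers above and returns $Y$. Every agent has her base value for her item in $Y$, so
\[
\SW(Y)\le\sum_{t=0}^{k+1}|C_t|\,\rho^{-(t+1)}+\sum_{t=1}^{k+1}|P_t|\,\Delta^{-t}\le\frac{4k+6}{\rho}.
\]
On the other hand, let $N'_t=\{i\in N':t(i)=t\}$. The agents of $N'_t$ have at least $|N'_t|\,g_t/(2n)$ distinct designated items in $P_t$. Give each such item to an agent of $N'_t$ for whom it is designated. Doing this for all $t$ gives a matching, and therefore
\[
\OPT\ge\sum_{t=1}^{k+1}\frac{|N'_t|\,g_t}{2n}\cdot\frac{\Delta^{-(t-1)}}{12}=\frac{|N'|}{24n}\cdot\frac{\Delta}{\rho}\ge\frac{\Delta}{48\rho}.
\]
The distortion is thus at least $\Delta/(48(4k+6))$.
\end{proof}

Theorems~\ref{thm:stg} and~\ref{thm:unit-lower}, with the remark after the former, prove Theorem~\ref{thm:unit}.

\section{Conclusion and Open Problems}

We have determined, up to a constant factor, how many queries per agent deterministic algorithms need for any given distortion in one-sided matching. We have also found the optimal unit-sum distortion for every fixed number of queries.

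Three questions remain open. The first is whether the optimal query bound can be attained in polynomial time when $\eps$ tends to $0$. The second concerns the distortion as a function of $k$ when $k$ grows with $n$ but stays below $\log n$. In this range, the upper and lower bounds on the distortion can differ by a factor of up to $O(k)$, for both classes of valuations. The third is whether Theorem~\ref{thm:main} extends to two-sided and general graph matching, where the weight of an edge depends on two rankings.

\end{document}
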